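\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\d{\mathrm{d}}
\def\g{\gamma}
\def\k{\kappa}
\def\l{\lambda}
\def\s{\sigma}
\def\t{\theta}
\def\la{\langle}
\def\ra{\rangle}
\def\BB{\mathbb{B}}
\def\RR{\mathbb{R}}
\def\SS{\mathbb{S}}
\def\CI{\mathcal{I}}
\def\CJ{\mathcal{J}}

\begin{document}

\title[Explicit nested interpolation nodes]
{Explicit nested interpolation nodes with polynomially bounded Lebesgue constants on the simplex, ball and sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct, in every dimension, explicit nodes for polynomial interpolation of total degree on the simplex, the unit ball and the unit sphere whose Lebesgue constants are bounded by a power of the degree. The nodes are nested, so that raising the degree only adds points. For these domains, this solves the problem of explicit good interpolation points of Bloom, Bos, Calvi and Levenberg at the level of polynomial growth. The result extends to cones and products built from these domains. The nodes are wrapped products of points on an interval. The main step is the construction of stable interpolation nodes for the spaces $\operatorname{span}\{y^m,\ldots,y^n\}$ on $[0,1]$ that are nested in $m$ and $n$ simultaneously.
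\end{abstract}

\maketitle

\section{Introduction}

On an interval, the Chebyshev points are given by a formula and their Lebesgue constants grow like $\log n$. On a compact set in $\RR^d$, the Fekete points have Lebesgue constants $O(n^d)$, but they are defined by a global optimization problem whose solution is rarely known. Bloom, Bos, Calvi and Levenberg \cite[Section 7]{BBCL} single out the problem of finding \emph{explicit} good nodes in several variables. They grade the possible answers by four increasingly strong properties: convergence for analytic functions, and then subexponential, polynomial and sublinear growth of the Lebesgue constants.

The main positive results concern product domains. The Padua points on the square have Lebesgue constants $O(\log^2 n)$ \cite{Padua}. On the cube of any dimension, nested nodes with polynomial growth are obtained by intertwining Leja-type sequences of one variable \cite{C,CP}; see \cite{Ch,HH} for sharper bounds. For the simplex, explicit families such as those in \cite{BMW,I} work well in low degrees, but they have been assessed only numerically, and the computations in \cite{I} show no sign even of subexponential growth. Nodes on concentric circles in the disk are analyzed in \cite[Section 8]{BBCL}. In practice one turns to numerical linear algebra on large Vandermonde matrices \cite{BDSV}. We know of no published explicit family with a proven polynomial bound on a simplex or a ball of dimension two or higher.

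In this paper we construct such families in all dimensions. Let $\Omega$ be the simplex $\triangle^d$, the ball $\BB^d$ or the sphere $\SS^d$. We give sets $X_0\subset X_1\subset\cdots\subset\Omega$ such that $X_n$ is unisolvent for polynomials of degree $n$ and its Lebesgue constant satisfies
$$
   \Lambda_n\le C_d\,(n+1)^{c_d},\qquad n=0,1,2,\ldots.
$$
On the simplex $\{0\le t_1\le\cdots\le t_d\le1\}$, the nodes are
$$
   t_j=\prod_{i=j}^d y(m_{i-1},m_i),\qquad 0=m_0\le m_1\le\cdots\le m_d\le n,
$$
where $y(m,n)$ is one table of numbers, the same for all $d$. Each entry is the squared sine of a rational multiple of $\pi$. It is produced by a deterministic recursion in $O(\log^2 n)$ elementary operations, independently of the other entries.

The simplex is an iterated cone, which is a wrapped product in the terminology of \cite{X}. Polynomials on a cone split into polynomials on the base times \emph{incomplete polynomials} $y^mq(y)$, $\deg q\le n-m$. This leads us to look for node sets $Y(m,n)$ for the incomplete polynomials. The interpolation formula requires them to shrink as $m$ grows, and the induction on the dimension requires them to expand as $n$ grows. Stability requires each of them to follow an equilibrium distribution that depends nonlinearly on $(m,n)$, with an error of only $O(\log n)$ in the logarithmic potential. Most of our work lies in meeting these three demands at once.

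The result concerns the order of growth. The construction contains one sufficiently large absolute constant, and we have computed neither this constant nor the exponents $c_d$. The nodes are not proposed for computation in low degrees, and we make no claim on the optimal exponent, which on the ball is at least $(d-1)/2$ by \cite{Su}.

The next section collects the tools of one variable. Interpolation on wrapped products is discussed in the third section. The sets $Y(m,n)$ are constructed in the fourth section and their Lebesgue constants are estimated in the fifth. The sixth section contains the theorems on the simplex, the ball and the sphere.

\section{Point distributions on the interval}

The first subsection describes the sequence from which all nodes are drawn, and the second describes the distribution that they should follow. The third introduces the scales on which this distribution is nearly linear. We write $f\lesssim g$ or $f=O(g)$ if $|f|\le Cg$ with an absolute constant $C$, and $f\approx g$ if $f\lesssim g\lesssim f$. Dyadic intervals are closed subintervals of $[0,1]$.

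\subsection{A folded van der Corput sequence}
Define
$$
  \xi_0=\tfrac23,\qquad \xi_{2j}=1-\tfrac12\xi_j,\qquad \xi_{2j+1}=\tfrac12\xi_j .
$$
The points $\cos\pi\xi_j$ are close relatives of the $\Re$-Leja points of \cite{CP}, and the use of reflection to reduce discrepancy goes back to \cite{D}.

The tent map $T(x)=1-|1-2x|$ sends $\xi_j$ to $\xi_{\lfloor j/2\rfloor}$, so no $\xi_j$ is dyadic. By induction on $i$, the dyadic intervals $Q$ of length $2^{-i}$ correspond bijectively to the residues $0\le r<2^i$, in such a way that $\xi_j\in Q$ if and only if $j\equiv r\pmod{2^i}$. The map $T^i$ is affine from $Q$ onto $[0,1]$ and sends $\xi_{r+2^ij}$ to $\xi_j$. In particular, the points $\xi_j$, $j<2^i$, are at distance at least $2^{-i}/3$ from each other and from $0$ and $1$.

We call the first $k$ terms of the sequence that lie in $Q$ the \emph{stack} of size $k$ in $Q$. It consists of stacks of sizes $\lfloor k/2\rfloor$ and $\lceil k/2\rceil$ in the two halves of $Q$. For $Q=[j2^{-i},(j+1)2^{-i}]$, the left half receives $\lfloor k/2\rfloor$ points if $j$ is even and $\lceil k/2\rceil$ points if $j$ is odd. Let $\nu_Q$ be the counting measure of the stack minus the uniform measure of mass $k$ on $Q$, and let $E_Q(x)=\nu_Q([0,x])$. The function $E_Q$ vanishes outside $Q$.

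Put
$$
  N_k(u)=\#\{j<k:\xi_j<u\},\qquad D_k(u)=N_k(u)-ku .
$$
If $P$ is a power of $2$ and $u,u'\in[0,1]$ are multiples of $1/P$, then
\begin{equation}\label{eq:D}
  |D_k(u)-D_k(u')|\le P|u-u'|,\qquad\text{and}\qquad D_k(u)=0\ \text{ if }P\mid k,
\end{equation}
since each dyadic interval of length $1/P$ contains $\lfloor k/P\rfloor$ or $\lceil k/P\rceil$ of the first $k$ terms. For real $L\ge1$, let $\la L\ra$ be the largest power of $2$ not exceeding $L$, and put
$$
  [u]_L=\lfloor\la L\ra u\rfloor/\la L\ra,\qquad D_k(u;L)=D_k([u]_L).
$$
It follows from \eqref{eq:D} that, for $L\approx L'$,
\begin{equation}\label{eq:DL}
\begin{split}
  &|D_k(u;L)|\le1+L\min\{u,1-u\},\\
  &|D_k(u;L)-D_k(u';L')|\lesssim1+L|u-u'|.
\end{split}
\end{equation}

\begin{lem}\label{lem:stack}
Let $0<\epsilon<\frac12$, let $z\in\mathbb C$ be at distance at least $\epsilon$ from $[-1,1]$, and let $g(x)=\log|z-\cos\pi x|$. For stacks of arbitrary sizes in finitely many dyadic intervals $Q$ with disjoint interiors,
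$$
  \int_0^1|g'|\,\d x+\sum_Q\Big|\int_0^1E_Q\,g'\,\d x\Big|\lesssim\log\frac1\epsilon .
$$
\end{lem}

\begin{proof}
For $\phi\in C^2[0,1]$, let $e_k(\phi)=|\sum_{j<k}\phi(\xi_j)-k\int_0^1\phi|$ and $\phi_1(x)=\phi(\frac x2)+\phi(1-\frac x2)$. Pairing $\xi_{2j}$ with $\xi_{2j+1}$ gives $e_k(\phi)\le\|\phi'\|_\infty+e_{\lfloor k/2\rfloor}(\phi_1)$. Both $\|\phi_1'\|_\infty$ and $\|\phi_1''\|_\infty$ are at most $\frac12\|\phi''\|_\infty$, so iteration yields
\begin{equation}\label{eq:fold}
  e_k(\phi)\le\|\phi'\|_\infty+\|\phi''\|_\infty .
\end{equation}

Write $z=\frac12(\zeta+\zeta^{-1})$, where $\zeta=|\zeta|e^{\pm i\pi x_0}$, $x_0\in[0,1]$ and $1-|\zeta|\gtrsim\epsilon$. Up to an additive constant, $g=\log|1-\zeta e^{i\pi x}|+\log|1-\zeta e^{-i\pi x}|$. Hence $|g'|\lesssim1/r$ and $|g''|\lesssim1/r^2$, where $r(x)=\epsilon+|x-x_0|$. This bounds $\int|g'|$.

Next, $\int E_Qg'\,\d x=-\int g\,\d\nu_Q$. Call a dyadic interval $Q$ far if $|Q|\le\min_Qr$, and near otherwise. For a far interval, \eqref{eq:fold} transplanted to $Q$ gives $|\int g\,\d\nu_Q|\lesssim\int_Q\d x/r$. There are only $O(\log\frac1\epsilon)$ near intervals. On a near interval,
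$$
  |g(x)-g(x')|\lesssim\log\frac{2|Q|}{|x-x_0|}+\log\frac{2|Q|}{|x'-x_0|},
$$
so the means of $g$ over its halves $Q_\pm$ differ by $O(1)$. The stacks in the halves differ in size by at most one, whence $\int g\,\d\nu_Q=\int g\,\d\nu_{Q_-}+\int g\,\d\nu_{Q_+}+O(1)$. We split near intervals until only far ones remain. Each near interval is split at most once, and the resulting far intervals have disjoint interiors. Summation completes the proof.
\end{proof}

\subsection{The equilibrium distribution of incomplete polynomials}
Let $p=(m,n)$ with real $0\le m<n$, and let $0\le x\le1$. We use throughout the notation
$$
  a=\frac mn,\qquad c=\sqrt{1-a^2},\qquad \t=\frac{\pi x}2,\qquad s=\sin\t,\qquad \rho(x)=s^2 .
$$
For $s>a$, put $b=a/s$ and $\tau=\sqrt{1-b^2}$, so that $\tau\le c$ and $\cos\t\le c$. Define the following functions of $(x,p)$:
$$
  u=\frac2\pi\arcsin\frac{s\tau}c,\qquad v=\frac2\pi\arcsin\frac\tau c,\qquad F=nu-mv .
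$$
For $s\le a$, put $u=v=F=0$. At $x=1$ we have $u=v=1$ and $F=n-m$. For $s>a$, the definitions give $\cos\frac{\pi u}2=c^{-1}\cos\t$ and $\cos\frac{\pi v}2=ac^{-1}\cot\t$, that is,
\begin{equation}\label{eq:rho}
  \rho=1-\frac{c^2}2(1+\cos\pi u),\qquad
  \frac1\rho=1+\frac{c^2}{2a^2}(1+\cos\pi v),
\end{equation}
the second identity requiring $m>0$. Differentiation shows that
\begin{equation}\label{eq:der}
  \partial_xu=\frac1\tau,\quad \partial_xv=\frac a{s^2\tau},\quad \partial_xF=n\tau,\quad
  \partial_nF=u,\quad \partial_mF=-v,
\end{equation}
and that, for fixed $x$,
\begin{equation}\label{eq:hess}
  \d v=-G\,(\d m-a\,\d n),\qquad \d u=a\,\d v,\qquad G=\frac{2\cos\t}{\pi nc^2s\tau}.
\end{equation}
Thus the Hessian of $F$ in $p$ is the nonnegative form $G(\d m-a\,\d n)^2$. We also note that $F\le nx\le ns$.

The next lemma says that $\rho$ carries $\d F=\partial_xF\,\d x$ to the equilibrium distribution for the weight $y^m$. This is classical (cf. \cite{ST}), and we include the short proof.

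\begin{lem}\label{lem:equil}
The function $W(y)=m\log y+\int_0^1\log|y-\rho(x)|\,\d F(x)$ is constant on $(a^2,1]$, and $W(y)\le W(1)$ for $0<y\le1$.
\end{lem}

\begin{proof}
Recall that $\int_0^1\log|t-\cos\pi u|\,\d u$ is constant for $t\in[-1,1]$. By \eqref{eq:rho}, $\int\log|y-\rho|\,\d u$ is constant for $y\in[a^2,1]$, which settles the case $m=0$. For $m>0$, the function $\int\log|y^{-1}-\rho^{-1}|\,\d v$ is constant on the same interval, and hence so is $\int\log|y-\rho|\,\d v-\log y$. Therefore $W$ is constant on $[a^2,1]$. For $y<a^2$, we use $\d F=n(1-a^2/\rho)\,\d u$ and $\d v=(a/\rho)\,\d u$ to get
$$
  yW'(y)=m-\int\frac{y\,\d F}{\rho-y}\ge m-\int\frac{a^2\,\d F}{\rho-a^2}=m-na\int\d v=0 .
$$
This proves the inequality.
\end{proof}

\subsection{Local scales}
We fix a large integer $H$ and put
$$
  A=H^2,\qquad \g=H^{-7},\qquad M=\g^{-6}.
$$
Until the end of Section 4, the implied constants do not depend on $H$, and $H$ is assumed to be large in terms of them. Where $F\ge M$, define
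$$
  \l=\sqrt{ncs\tau},\qquad \frac1\eta=\max\Big\{\l\,\partial_xv,\ \frac1{\g x}\Big\},\qquad L=\frac\tau\eta .
$$
These are our units of length in $m$, $x$ and $n$, respectively.

\begin{lem}\label{lem:scales}
Where $F\ge M$, we have
\begin{gather}
  L\gtrsim\g^{-1},\quad \l\gtrsim\sqrt F,\quad n\tau\eta\gtrsim\sqrt F,\quad Lu+\l v\lesssim\sqrt F,\label{eq:size}\\
  \partial_xu=\frac1{L\eta},\qquad \partial_xv\le\frac1{\l\eta},\qquad 0\le\partial_x^2F\lesssim\frac1{\eta^2}.\label{eq:xder}
\end{gather}
Moreover, with $\d t=|\d x|/\eta+|\d m|/\l+|\d n|/L$,
\begin{equation}\label{eq:slow}
  |\d\log\phi|\lesssim\g\,\d t\qquad\text{for }\phi=x,\ F,\ \eta,\ \l,\ L,
\end{equation}
and, for fixed $x$, $|\d u|\lesssim\d t/L$ and $|\d v|\lesssim\d t/\l$.
\end{lem}

\begin{proof}
Let $w=s\tau^2/c$ and $\Phi=n\tau w$, and let $\t_*=\pi x_*/2=\arcsin a$. We have $s^2\tau^2=\sin(\t-\t_*)\sin(\t+\t_*)$ and $sc\le\sin(\t+\t_*)\le2sc$, so $x-x_*\approx w$. As $\tau$ is nonnegative, nondecreasing and concave in $x$, it follows that $F\approx\Phi$. The definitions give
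$$
  \l=\frac c\tau\sqrt\Phi=\frac{ns\tau^2}{\sqrt\Phi},\qquad \l\,\partial_xv=\frac{b\sqrt\Phi}w .
$$
We always have $w\lesssim x$, and $w\approx x$ if $b\le\frac12$. Treating $b\le\frac12$ and $b>\frac12$ separately, we obtain
\begin{equation}\label{eq:weta}
  \g^{-1}\lesssim w/\eta\lesssim\sqrt F .
\end{equation}
Now \eqref{eq:size} follows from $w\le\tau\le c$, $u\le s\tau/c$ and $v\le\tau/c$. In the same way, $aL=b(c/\tau)(w/\eta)\lesssim\l$. Since $G\le\l^{-2}$, the bounds on $\d u$ and $\d v$ follow from \eqref{eq:hess}. For \eqref{eq:xder}, note that
$$
  \partial_x^2F=\frac{\pi na^2\cos\t}{2s^3\tau}\le\frac\pi2(\l\,\partial_xv)^2 .
$$

It remains to prove \eqref{eq:slow}. By \eqref{eq:weta} and \eqref{eq:size},
$$
  |\d\log x|\lesssim\g\,\d t,\qquad |\d\log s|+|\d\log n|\lesssim\g\tau^2\,\d t,\qquad
  |\d b|\lesssim(F^{-1/2}+\g b)\,\tau^2\,\d t,
$$
where the last bound uses $b=m/(ns)$. Since $\tau^2=1-b^2$, $c^2=1-b^2s^2$ and $\tau\le c$, the estimate \eqref{eq:slow} holds for $\tau$ and $c$, and hence for $w$, $\Phi$ and $\l$. Consequently,
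$$
  |\d(b\sqrt\Phi/w)|\lesssim(\g/\eta+1/w)\,\d t\lesssim\g\,\d t/\eta,
$$
which proves it for $\eta$ and $L$. Finally, $|\d F|\le(n\tau\eta+\l v+Lu)\,\d t\lesssim\g F\,\d t$.
\end{proof}

Suppose that $F(x,p)\ge2M$, that $x'\le1$ and $m'\ge0$, and that
$$
  t=\frac{|x-x'|}\eta+\frac{|m-m'|}\l+\frac{|n-n'|}L\le H^3,
$$
with the scales taken at $(x,p)$. Integrating \eqref{eq:slow} shows that the segment from $(x,p)$ to $(x',p')$ stays in $\{F\ge M\}$, and that $x,F,\eta,\l,L$ change along it by a factor $1+O(\g t)$. We refer to this as \emph{slow variation}.

Which term attains the maximum in the definition of $\eta$ is governed by
$$
  \k=\k(x,p)=\frac{4\g^2m^2}{nx}.
$$
We also put $\beta(x)=x\cot\t/(4\pi\g^2)$, so that $\beta(x)\approx\g^{-2}\cos\t$.

\begin{lem}\label{lem:kappa}
Let $F\ge M$. If $\k\ge\frac14$, then $\partial_xv\approx1/(\l\eta)$ and $m\gtrsim\g^{-4}$. If $\k\le3$, then $\eta=\g x$, $\tau\ge\frac12$, and
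$$
  F=nx-m+\k\beta(x)+O(1),\qquad L|u-x|\lesssim1,\qquad \l(1-v)\lesssim\g^{-1}\cos\t .
$$
\end{lem}

\begin{proof}
We have $x\le s\le\pi x/2$, $nx\ge M$, and
$$
  (\g x\,\l\,\partial_xv)^2=\frac\k4\cdot\frac c\tau\cdot\frac{x^3}{s^3}.
$$
This gives the first assertion. Let $\k\le3$. Then $nsb^2\le\g^{-2}$, so $b^2\le\g^4$, and the displayed quantity is less than $1$. Hence $\eta=\g x$. On $[x,1]$ we have $1-\tau=\frac12b^2(1+O(\g^4))$, and therefore
$$
  F-(nx-m)=\int_x^1n(1-\tau)\,\d x=\frac{m^2\cot\t}{\pi n}\big(1+O(\g^4)\big)=\k\beta(x)+O(1).
$$
Similarly, $0\le x-u=\int_x^1(\tau^{-1}-1)\,\d x\lesssim\g^{-2}/n$, while $L\le1/(\g x)$. Finally, $1-v\le bc^{-1}\cos\t$ and $\l b\le\g^{-1}$.
\end{proof}

\section{Wrapped product interpolation}

In this section we reduce interpolation on a cone to interpolation on its base and a problem in one variable.

For a compact set $\Omega\subset\RR^d$, let $\Pi_n(\Omega)$ be the space of restrictions to $\Omega$ of polynomials of degree at most $n$. A \emph{nested system} on $\Omega$ is a chain $X_0\subset X_1\subset\cdots\subset\Omega$ in which $X_n$ is unisolvent for $\Pi_n(\Omega)$. Its Lebesgue constant $\Lambda_n$ is the norm of the interpolation operator $\CI_n$ with respect to the uniform norm on $\Omega$.

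\begin{defn}
A family of sets $Y(m,n)\subset(0,1]$, indexed by the integers $0\le m\le n$, is called doubly nested if $\#Y(m,n)=n-m+1$ and
$$
  Y(m,n)\subset Y(m',n')\qquad\text{whenever }m'\le m\le n\le n'.
$$
\end{defn}

The set $Y(m,n)$ is unisolvent for $\Pi_{m,n}=\operatorname{span}\{y^m,\ldots,y^n\}$. We denote the corresponding interpolation operator by $\CJ_{m,n}$ and its norm on $C[0,1]$ by $\|\CJ_{m,n}\|$.

The cone over $\Omega$ is the wrapped product
$$
  \Omega\rtimes[0,1]=\{(yx,y):x\in\Omega,\ 0\le y\le1\}
$$
of \cite[Definition 3.1]{X}. In the coordinates $(x,y)$, the monomials of degree at most $n$ become $x^\alpha y^j$ with $|\alpha|\le j\le n$, so that
\begin{equation}\label{eq:wrap}
  \Pi_n(\Omega\rtimes[0,1])=\sum_{m=0}^n\Pi_m(\Omega)\otimes\Pi_{m,n}.
\end{equation}
This is the decomposition behind the orthogonal bases in \cite{K} and \cite[Proposition 3.2]{X}. We combine it with the telescoping formula that is familiar from interpolation on Cartesian products (cf. \cite{C}).

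\begin{prop}\label{prop:wrap}
Let $(X_n)$ be a nested system on $\Omega$ and let $Y(m,n)$ be doubly nested. Then
$$
  \widehat X_n=\bigcup_{m=0}^n\{(yx,y):x\in X_m,\ y\in Y(m,n)\}
$$
is a nested system on $\Omega\rtimes[0,1]$, and its Lebesgue constants satisfy
$$
  \widehat\Lambda_n\le2(n+1)\max_{m\le n}\Lambda_m\cdot\max_{m\le n}\|\CJ_{m,n}\| .
$$
\end{prop}

\begin{proof}
The sets $\widehat X_n$ increase because $Y(m,n)$ increases with $n$. Put $X_{-1}=\emptyset$ and $\CI_{-1}=0$. Since $Y(m,n)$ decreases with $m$, the set $\widehat X_n$ is, in the coordinates $(x,y)$, the disjoint union of the sets $(X_k\setminus X_{k-1})\times Y(k,n)$, $0\le k\le n$. Its cardinality is therefore the dimension of \eqref{eq:wrap}. The operator
$$
  \widehat\CI_n=\sum_{m=0}^n(\CI_m-\CI_{m-1})\otimes\CJ_{m,n}
$$
uses only values on $\widehat X_n$, has its range in \eqref{eq:wrap}, and obeys the stated bound.

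Let $x\in X_k\setminus X_{k-1}$ and $y\in Y(k,n)$. In $\widehat\CI_nf(x,y)$ the terms with $m>k$ vanish. For $m\le k$, the point $y$ is a node of $\CJ_{m,n}$, so the remaining terms add up to $\CI_k[f(\cdot,y)](x)=f(x,y)$. Thus all data can be interpolated, and unisolvence follows from the dimension count.
\end{proof}

\begin{rem}\label{rem:product}
Let $(X_n')$ be a nested system on $\Omega'$. With $X'_{n-m}$ and its interpolation operator in place of $Y(m,n)$ and $\CJ_{m,n}$, the same proof gives the known analogue for $\Omega\times\Omega'$.
\end{rem}

\section{Doubly nested nodes on the interval}

We construct a doubly nested family through its counting functions. For each dyadic $x$ we look for an integer $K_x(p)$, close to $F(x,p)$, that is essentially the number of nodes to the left of $x$. The first subsection treats the points $x$ whose denominators are small compared with $1/\eta$. The second fills the gaps between them with stacks.

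From now on $p=(m,n)$ has integer coordinates. An \emph{edge} is a pair $(p,p^+)$ of one of two kinds. A \emph{row edge} has $p^+=(m,n+1)$ and carries the label $\xi=\xi_n$. A \emph{column edge} has $p^+=(m-1,n)$ and carries the label $\xi=\xi_{m-1}$. We write $\delta\phi=\phi(p^+)-\phi(p)$. Thus $0\le\delta F\le1$. For fixed $t$, the increment of $N_n(t)$ on a row edge, and that of $-N_m(t)$ on a column edge, is $1$ if $\xi<t$ and $0$ otherwise.

Nestedness will follow if $\delta K_x$ is nondecreasing in $x$ on every edge. We arrange this by letting $\delta K_x$ be decided, up to a small tolerance, by comparing the label with $u$ or $v$, both of which increase with $x$. Deciding the steps of lattice paths by a van der Corput order is a device used for digital line segments in \cite{CPS}. We shall often use the fact that the increment of a maximum or a minimum of two functions lies between the increments of these functions.

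\subsection{Counting functions at coarse points}
A dyadic $x\in(0,1)$ is an odd multiple of a unique power of $2$, denoted by $h=h(x)$. Put
$$
  \s=\s(x,p)=\frac{h(x)}{\eta(x,p)},\qquad S=S(x,p)=D_n(u;L)-D_m(v;\l),
$$
and $\s(1,p)=\infty$. By \eqref{eq:DL} and \eqref{eq:size}, $|S|\lesssim\sqrt F$. Let $\chi$ be the continuous function with
$$
  \chi=H^5\ \text{ on }(0,1.1A],\qquad \chi=-H^5\ \text{ on }[1.2A,1.4A],\qquad \chi=0\ \text{ on }[1.5A,\infty],
$$
which is linear on the two remaining intervals. It will serve to switch between two rules in the next subsection.

We call $(x,p)$ \emph{admissible} if $x\in(0,1)$ is dyadic, $F\ge2M$ and $\s\ge A/2$. Let $(x,p)$ be admissible with $\k\ge\frac13$. A subscript $q$ will denote evaluation at $(x,q)$. An \emph{anchor} for $(x,p)$ is a pair $q=(m_0,n_0)$ of nonnegative integers such that
$$
  t(q):=\frac{|m-m_0|}\l+\frac{|n-n_0|}L\le H,\qquad \la\l_q\ra\mid m_0,\qquad \la L_q\ra\mid n_0 .
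$$
Rounding $m$ and $n$ down to multiples of $2\la\l\ra$ and $2\la L\ra$ produces, by slow variation, an anchor with $t(q)\le4$. For an anchor $q$, put
$$
  u^\pm=[u_q]_{L_q}\pm\frac H{\la L_q\ra},\qquad v^\pm=[v_q]_{\l_q}\pm\frac H{\la\l_q\ra}.
$$
Lemma \ref{lem:scales} gives
\begin{equation}\label{eq:upm}
  u^\pm=u+O(H/L),\qquad v^\pm=v+O(H/\l).
\end{equation}
These numbers lie in $[0,1]$. Indeed, $1-x\ge h\ge A\eta/2$, and integrating $\partial_xu$ and $\partial_xv$ over a length $A\eta/2$ on each side of $x$ gives $\min\{u,1-u\}\gtrsim A/L$ and $\min\{v,1-v\}\gtrsim A/\l$, by \eqref{eq:xder} and Lemma \ref{lem:kappa}. We define
\begin{align*}
  C_q(m,n)=\lfloor F_q+\chi(\s_q)\rfloor
   &+\min_\pm\big[N_n(u^\pm)-N_{n_0}(u^\pm)\big]\\
   &-\max_\pm\big[N_m(v^\pm)-N_{m_0}(v^\pm)\big],
\end{align*}
and we let $\Gamma_x(p)$ be the maximum of $C_q(p)$ over the anchors for $(x,p)$. Note that the function $C_q$ depends only on $x$ and $q$.

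\begin{lem}\label{lem:Gamma}
If $(x,p)$ is admissible and $\k\ge\frac13$, then
\begin{equation}\label{eq:Gamma}
  \Gamma_x(p)=F+S+\chi(\s)+O(H).
\end{equation}
If these hypotheses hold at both ends of an edge, then $\delta\Gamma_x\in\{0,1\}$. On a row edge,
\begin{equation}\label{eq:thresh}
  \delta\Gamma_x=1\ \text{ if }\xi<u-CH/L,\qquad \delta\Gamma_x=0\ \text{ if }\xi>u+CH/L,
\end{equation}
and on a column edge the same holds with $v,\l$ in place of $u,L$.
\end{lem}

\begin{proof}
The minimum in $C_q$ is attained at $u^-$ for $n\ge n_0$ and at $u^+$ for $n\le n_0$. The maximum is attained at $v^+$ for $m\ge m_0$ and at $v^-$ for $m\le m_0$. By \eqref{eq:D}, \eqref{eq:DL} and \eqref{eq:upm},
$$
  N_n(u^\pm)-N_{n_0}(u^\pm)=(n-n_0)u^\pm+D_n(u^\pm)=(n-n_0)u^\pm+D_n(u;L)+O(H),
$$
and likewise in $m$. Slow variation gives $\chi(\s_q)-\chi(\s)=O(H^6\g)=O(1)$. Hence
$$
  C_q(p)=F+S+\chi(\s)-R-H\Big(\frac{|m-m_0|}{\la\l_q\ra}+\frac{|n-n_0|}{\la L_q\ra}\Big)+O(H),
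$$
where $R=F-F_q-(n-n_0)u_q+(m-m_0)v_q$. The convexity of $F$ and Lemma \ref{lem:scales} show that $0\le R\lesssim t(q)^2$. The expression in parentheses lies between $t(q)/2$ and $3t(q)$. As there is an anchor with $t(q)\le4$, we obtain \eqref{eq:Gamma}, and every maximizing anchor has $t(q)=O(1)$.

It follows that a maximizing anchor at one end of an edge is also an anchor at the other end. If $q$ and $q^+$ are maximizing at $p$ and $p^+$, then $\delta C_q\le\delta\Gamma_x\le\delta C_{q^+}$. Each outer term is the indicator that $\xi$ is less than one of the numbers $u^\pm$ or $v^\pm$ of its anchor. The remaining assertions now follow from \eqref{eq:upm}.
\end{proof}

When $m$ is small, $v$ is too close to $1$ to leave room for $v^+$. For admissible $(x,p)$ with $\k\le3$, we use instead
$$
  B_x(p)=N_n(x)-m+\Big\lfloor\beta(x)+\chi\Big(\frac h{\g x}\Big)\Big\rfloor .
$$
Here $h/(\g x)=\s$ by Lemma \ref{lem:kappa}. Moreover $h\ge A\tau/(2L)\ge2/L$, so $x$ is a multiple of $1/\la L\ra$. Lemma \ref{lem:kappa} and \eqref{eq:DL} therefore give $D_n(x)=D_n(u;L)+O(1)$ and
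\begin{equation}\label{eq:B}
  B_x=F+S+\chi(\s)-(\k-1)\beta(x)+O(1+\g^{-1}\cos\t).
\end{equation}
Since $\cos\t\ge1-x\ge h\ge A\g x/2$, we have $\cos\t\gtrsim A\g$. Comparing \eqref{eq:B} with \eqref{eq:Gamma}, we find
\begin{equation}\label{eq:GB}
  \Gamma_x-B_x=\beta(x)\big(\k-1+O(\g)\big),\qquad \tfrac13\le\k\le3 .
\end{equation}
We now define $\Psi_1(p)=n-m$ and, for admissible $(x,p)$,
$$
  \Psi_x(p)=\begin{cases}
    B_x(p),&\k<\frac12,\\
    \max\{B_x(p),\Gamma_x(p)\},&\frac12\le\k\le2,\\
    \Gamma_x(p),&\k>2 .
  \end{cases}
$$
By \eqref{eq:GB}, $\Psi_x=B_x$ for $\k\le1-C\g$ and $\Psi_x=\Gamma_x$ for $\k\ge1+C\g$. In all cases,
\begin{equation}\label{eq:Psi}
  \Psi_x=F+S+O(\g^{-2}),
\end{equation}
and $\Psi_1=F+S$ exactly.

\begin{lem}\label{lem:order}
Let $(p,p^+)$ be an edge, and let $x<x'\le1$ satisfy $x'-x\ge A\eta(x,p)/2$. Assume that $x$, and $x'$ if $x'<1$, are admissible at both ends of the edge. Then
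$$
  0\le\delta\Psi_x\le\delta\Psi_{x'}\le1 .
$$
\end{lem}

\begin{proof}
If $\k\ge\frac14$ at one end of the edge, then $\k$ changes along the edge by a factor $1+O(\g^4)$, by Lemma \ref{lem:kappa}. Hence one and the same of the expressions $B_x$, $\max\{B_x,\Gamma_x\}$, $\Gamma_x$ represents $\Psi_x$ at both ends. In particular $\delta\Psi_x\in\{0,1\}$, and likewise for $x'$. Since $\delta\Psi_1=1$, we may assume that $x'<1$. Primes will denote values at $(x',p)$. By \eqref{eq:slow}, $\eta'\le\eta+C\g(x'-x)$, so that $x'-x\ge A\eta'/3$.

Consider a row edge. Then $\delta B_x$ is the indicator of $\xi<x$, and $x=u+O(1/L)$ whenever $B_x$ is used. Thus $\Psi_x$ and $\Psi_{x'}$ both have the property \eqref{eq:thresh}. Integrating $\partial_xu$ near the two ends of $[x,x']$ gives $u'-u\gtrsim A/L+A/L'$. Since $A=H^2$, it follows that $\delta\Psi_x=1$ implies $\delta\Psi_{x'}=1$.

Consider a column edge, on which $\delta B_{x'}=1$. There is nothing to prove if $\Psi_{x'}=B_{x'}$ at both ends. Otherwise $\k'\ge1-C\g$. If $\k\le3$, then $\eta=\g x$, so that $\k=\k'x'/x\ge1+A\g/3$. This lower bound is trivial if $\k>3$. Hence $\Psi_x=\Gamma_x$ at both ends. By Lemma \ref{lem:kappa}, $\partial_xv\approx1/(\l\eta)$ throughout $[x,x']$, so $v'-v\gtrsim A/\l+A/\l'$. Lemma \ref{lem:Gamma} now gives $\delta\Gamma_x\le\delta\Gamma_{x'}$. Finally, $\delta\Gamma_{x'}\le\delta\Psi_{x'}$ because $\delta B_{x'}=1$.
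\end{proof}

\subsection{The nodes}
Let $n-m>4M$. We define integers $K_x(p)$ for all dyadic $x\in[0,1]$ by recursion on the denominator of $x$. Put $K_1=n-m$, and $K_x=0$ if $F(x,p)<2M$. For any other $x$, let $K_x^*$ be the number $\frac12(K_{x-h}+K_{x+h})$, rounded down if $(x-h)/(2h)$ is even and rounded up if it is odd. This is the rule by which a stack splits. Define
\begin{equation}\label{eq:K}
  K_x=\begin{cases}
    K_x^*,&\s<A,\\
    \min\{K_x^*,\Psi_x\},&A\le\s<1.3A,\\
    \Psi_x,&\s\ge1.3A .
  \end{cases}
\end{equation}

For fixed $p$, call a dyadic point \emph{principal} if $F\ge2M$ and $\s\ge1.7A$ there. A \emph{cell} is a dyadic interval whose endpoints are principal and whose midpoint is not. Every point with $F\ge3M$ lies in a cell. Indeed, by slow variation, a dyadic interval that contains the point and has length in $[2A\eta,4A\eta)$ has principal endpoints, and we can bisect it towards the point until the midpoint is not principal.

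A cell $I$ has $|I|<3.4A\eta$ at its midpoint, so slow variation applies on $I$. One of its endpoints has $h=|I|$, so $|I|\ge1.7A\eta$ there. Consequently $|I|\approx A\eta$, the midpoint has $0.8A<\s<1.7A$, and all other interior dyadic points have $\s<0.9A$. In particular, distinct cells have disjoint interiors. We keep only the cells that meet $\{F\ge3M\}$. Their union is an interval $[x_p,1]$ with $2M\le F(x_p,p)\le3M$.

\begin{prop}\label{prop:cell}
Let $I=[l,r]$ be a cell for $p$, with midpoint $x$, and let $y$ range over the dyadic points of $I$.
\begin{enumerate}
\item[(i)] There are stacks in the two halves $Q$ of $I$, of sizes at most $2n|Q|$, such that $K_y-K_l$ is the number of their points to the left of $y$.
\item[(ii)] On each half $Q$, we have $K_y=F+S+E_Q+O(\g^{-2})$ and $K_y=(1+O(A\g))F$, the right-hand sides being evaluated at $y$.
\item[(iii)] On every edge $(p,p^+)$, the increment $\delta K_y$ belongs to $\{0,1\}$ and is nondecreasing in $y$.
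\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:xder} and \eqref{eq:DL}, the function $S$ varies by $O(A)$ on $I$, and $F$ differs by $O(A^2)$ from its linear interpolant on any subinterval of $I$. Together with \eqref{eq:Psi}, this gives $K=F+S+O(\g^{-2})$ at $l$, $x$ and $r$. The increase of $F$ over a half $Q$ is at most $n|Q|$, and it is $\gtrsim An\tau\eta\gtrsim A\g^{-3}$ by \eqref{eq:size}. So the increase of $K$ over $Q$ is positive and at most $2n|Q|$. Inside $Q$ only the first rule of \eqref{eq:K} is used, which proves (i).

On $Q$, the function $K-E_Q$ is linear, which gives the first formula of (ii). The second holds at $l$ and $r$ because $|S|\lesssim\sqrt F$. It extends to $I$ by the monotonicity of $K$ and the slow variation of $F$.

For (iii), note that $F\ge2M$ on $I$ at both ends of the edge, and that $\s$ changes along the edge by a factor $1+O(\g)$. Hence, at both ends, $K=\Psi$ at $l$ and $r$, with $\chi(\s)=0$, and $K=K^*$ at the interior points other than $x$. By Lemma \ref{lem:order},
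$$
  0\le\delta K_l\le\delta\Psi_x\le\delta K_r\le1 .
$$
The rounded mean is nondecreasing in its two arguments and grows by $1$ when both do. Thus $\delta K_y^*$ always lies between $\delta K_{y-h(y)}$ and $\delta K_{y+h(y)}$. By induction on the denominator, it suffices to show that $\delta K_l\le\delta K_x\le\delta K_r$. This is clear if the same line of \eqref{eq:K} defines $K_x$ at both ends.

Otherwise $\s(x,\cdot)$ crosses $A$ or $1.3A$ along the edge. Then $\eta\ne\g x$ at one of the ends, and Lemma \ref{lem:kappa} gives $\k>3$ there. Hence $\k>2$ on all of $I$ at both ends, and \eqref{eq:Gamma} yields, at both ends,
$$
  \Psi_x-K_x^*=\chi(\s)+O(A^2)=\chi(\s)+O(H^4).
$$
This is positive for $\s$ near $A$ and negative for $\s$ near $1.3A$. In the first case $K_x=K_x^*$ at both ends, and in the second case $K_x=\Psi_x$ at both ends. This proves (iii).
\end{proof}

The stacks in $[x_p,1]$ contain $K_1-K_{x_p}$ points, and $K_{x_p}<4M$ by (ii). We let $Z(p)$ consist of the $n-m-4M$ largest of these points. By (i) and the residue description of stacks,
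\begin{equation}\label{eq:Zsub}
  Z(m,n)\subset\{\xi_j:0\le j<2n\}.
\end{equation}

\begin{thm}\label{thm:nested}
The sets
\begin{equation}\label{eq:Y}
  Y(m,n)=\Big\{\sin^2\frac{\pi x}2:\ x\in Z(m,n+4M+1)\Big\},\qquad 0\le m\le n,
\end{equation}
form a doubly nested family.
\end{thm}

\begin{proof}
The cardinalities are correct, so it suffices to prove $Z(p)\subset Z(p^+)$ for every edge. For dyadic $y$, let $K_y^\flat(p)$ be the number of points of $Z(p)$ to the left of $y$. By Proposition \ref{prop:cell}, $K_y^\flat=\max\{K_y-4M,0\}$ where $F\ge3M$, and $K_y^\flat=0$ where $F\le3M+1$.

If $F(y,p)<3M$, then $\delta K_y^\flat=0$. For the other $y$, the increment $\delta K_y^\flat$ is the product of $\delta K_y$ and the indicator of $K_y(p)\ge4M$. Both factors are nonnegative and nondecreasing in $y$. Thus $\delta K_y^\flat$ is nondecreasing on $[0,1]$. In other words, every dyadic interval contains at least as many points of $Z(p^+)$ as of $Z(p)$. As the sets are finite, the inclusion follows.
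\end{proof}

We denote by $y(m,n)$ the only element of $Y(m,n)\setminus Y(m,n-1)$, where $Y(m,m-1)=\emptyset$.

\begin{rem}\label{rem:cost}
Count arithmetic operations, comparisons, integer parts and evaluations of elementary functions at unit cost. Given $K_{x\pm h}$, the rule \eqref{eq:K} involves $O(H^2)$ candidate anchors, since their coordinates are multiples of $\la\l\ra/2$ and $\la L\ra/2$. Each value of $N_k$ in the rule is taken at a dyadic point with denominator $O(n)$, and is found by splitting a stack $O(\log n)$ times. The point $y(m,n)$ corresponds to the jump of $\delta K^\flat$ on a row edge, which by \eqref{eq:Zsub} is located exactly after $O(\log n)$ bisections. As $H$ is fixed, $y(m,n)$ is obtained in $O(\log^2n)$ operations.
\end{rem}

\section{Lebesgue constants for incomplete polynomials}

We now show that interpolation on the sets \eqref{eq:Y} is stable. The integer $H$ is fixed from here on, and constants may depend on it. The term $S$ in Proposition \ref{prop:cell} need not be bounded, so we first show that it oscillates enough to have a small potential.

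\begin{lem}\label{lem:trunc}
Let $g$ and $\epsilon$ be as in Lemma \ref{lem:stack}. Let $[u_1,u_2]\subset[0,1]$, and let $\ell>1$ be a function on $[u_1,u_2]$ such that $\ell(u_1)u_1$, $\ell(u_2)(1-u_2)$ and the Lipschitz constant of $1/\ell$ are $O(1)$. Then, for all $k$,
$$
  \Big|\int_{u_1}^{u_2}D_k(u;\ell(u))\,g'(u)\,\d u\Big|\lesssim\log\frac1\epsilon .
$$
\end{lem}

\begin{proof}
Extend $\ell$ continuously to $[0,1]$ by constants. By \eqref{eq:DL}, $D_k(u;\ell(u))$ is bounded outside $[u_1,u_2]$, so we may integrate over $[0,1]$. The maximal dyadic intervals $Q$ with $|Q|\le\min_Q1/\ell$ partition $[0,1]$. Maximality and the Lipschitz condition give $|Q|\approx1/\ell$ on $Q$.

The points $\xi_j$, $j<k$, form a stack in each $Q$, and $D_k-E_Q$ is the linear interpolant of $D_k$ on $Q$. By \eqref{eq:DL},
$$
  D_k(u;\ell(u))=D_k(u)-\sum_QE_Q(u)+O(1).
$$
Since $D_k$ is the function $E_{[0,1]}$ of the stack of size $k$, Lemma \ref{lem:stack} applies to each of the three terms.
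\end{proof}

\begin{prop}\label{prop:pot}
Let $n-m>4M$, $\epsilon=n^{-4}$ and $\omega(z)=\prod_{x\in Z(p)}(z-\rho(x))$. With $W$ as in Lemma \ref{lem:equil},
$$
  m\log y+\log|\omega(y+i\epsilon)|=W(y)+O(\log n),\qquad 0<y\le1 .
$$
\end{prop}

\begin{proof}
Let $z=y+i\epsilon$ and $g(x)=\log|z-\rho(x)|$. Since $\partial_xF\le n$,
$$
  0\le\int_0^1\log\frac{|z-\rho|}{|y-\rho|}\,\d F\le n\int_0^1\log\frac{|z-\rho|}{|y-\rho|}\,\d x\lesssim n\sqrt\epsilon\le1,
$$
because the last integral is the value at $z$ of the Green function of $[0,1]$. It therefore suffices to show that $\int g\,\d E=O(\log n)$, where $E(x)=\#(Z(p)\cap[0,x])-F(x)$. We have $E(0)=0$, $E(1)=-4M$ and $|g|\lesssim\log n$. After an integration by parts, it remains to bound $\int Eg'\,\d x$.

By Proposition \ref{prop:cell},
$$
  E=\sum_QE_Q+\big(D_n(u;L)-D_m(v;\l)\big)\mathbf 1_{[x_p,1]}+O(1),
$$
where $Q$ runs over the halves of the cells. Up to a constant, $g=\log|1-2z-\cos\pi x|$. By Lemma \ref{lem:stack}, the first and last terms contribute $O(\log n)$.

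For the term $D_n(u;L)$ we use $u$ as the variable of integration. By \eqref{eq:rho}, $g=\log|z_1-\cos\pi u|$ up to a constant, where $|\operatorname{Im}z_1|\ge\epsilon$. By \eqref{eq:xder} and \eqref{eq:slow}, $|\d(1/L)/\d u|\lesssim\g$. Moreover, $Lu=O(1)$ at $x_p$ by \eqref{eq:size}, and $u=1$ at $x=1$. By Lemma \ref{lem:trunc}, this term contributes $O(\log n)$.

The term $D_m(v;\l)$ is bounded where $\k\le1$, by Lemma \ref{lem:kappa} and \eqref{eq:DL}. If $\k>1$ somewhere on $[x_p,1]$, then $m\ge1$, and $\k\ge1$ holds exactly on a subinterval $[x_p,x']$. There we use $v$ as the variable. By Lemma \ref{lem:kappa} and \eqref{eq:slow}, $|\d(1/\l)/\d v|\lesssim\g$. We have $\l v=O(1)$ at $x_p$, and $\l(1-v)=O(1)$ at $x'$, since either $x'=1$ or $\k(x',p)=1$. Put $\alpha=c^2/(2a^2)\le n^2/2$. By \eqref{eq:rho}, up to constants,
$$
  g=\log|z^{-1}-\rho^{-1}|-\log\rho^{-1}=\log|z_2-\cos\pi v|-\log|z_3-\cos\pi v|,
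$$
where $z_2=(z^{-1}-1-\alpha)/\alpha$ and $z_3=-1-1/\alpha$. Both points are at distance at least $n^{-6}$ from $[-1,1]$. Lemma \ref{lem:trunc} again gives $O(\log n)$, which completes the proof.
\end{proof}

\begin{thm}\label{thm:muntz}
There are absolute constants $C$ and $c_0$ such that the family \eqref{eq:Y} satisfies
$$
  \|\CJ_{m,n}\|\le C(n+1)^{c_0},\qquad 0\le m\le n .
$$
Moreover, $\min\{y,1-y\}\gtrsim(n+1)^{-2}$ for all $y\in Y(m,n)$.
\end{thm}

\begin{proof}
Let $\bar n=n+4M+1$, and let $a$, $W$, $\omega$ and $\epsilon$ refer to $p=(m,\bar n)$. The points $y_j$ of $Y(m,n)$ lie in $(a^2,1)$. By \eqref{eq:Zsub} and the inequality $|\rho(x)-\rho(x')|\ge|x-x'|^2$, they are at distance $\gtrsim\bar n^{-2}$ from each other and from $0$ and $1$. The fundamental functions of $\CJ_{m,n}$ are
$$
  \ell_j(y)=\frac{y^m\prod_{k\ne j}(y-y_k)}{y_j^m\prod_{k\ne j}(y_j-y_k)} .
$$
By Proposition \ref{prop:pot} and Lemma \ref{lem:equil}, the modulus of the numerator is at most
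$$
  \epsilon^{-1}y^m|\omega(y+i\epsilon)|\le\bar n^{C}e^{W(1)},\qquad 0<y\le1 .
$$
The separation of the nodes gives $|y_j+i\epsilon-y_k|\le(1+C\bar n^{-2})|y_j-y_k|$ for $k\ne j$. Since $W(y_j)=W(1)$, the modulus of the denominator is
$$
  \gtrsim\epsilon^{-1}y_j^m|\omega(y_j+i\epsilon)|\ge\bar n^{-C}e^{W(1)}.
$$
Summing $|\ell_j|$ over $j$ proves the theorem.
\end{proof}

\section{Interpolation on the simplex, the ball and the sphere}

We can now prove the main results. The simplex is treated in the first subsection, and its nodes are lifted to the ball and the sphere in the second.

\subsection{The simplex}
We realize the simplex as
$$
  \triangle^d=\{t\in\RR^d:0\le t_1\le\cdots\le t_d\le1\}.
$$
Then $\triangle^d=\triangle^{d-1}\rtimes[0,1]$, where $\triangle^0$ is a point.

\begin{thm}\label{thm:simplex}
Let $X_n\subset\triangle^d$ consist of the points
$$
  t_j=\prod_{i=j}^dy(m_{i-1},m_i),\quad 1\le j\le d,\qquad 0=m_0\le m_1\le\cdots\le m_d\le n .
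$$
Then $(X_n)$ is a nested system on $\triangle^d$, and
$$
  \Lambda_n\le C_d\,(n+1)^{(c_0+1)d}.
$$
Moreover, all barycentric coordinates of the points of $X_n$ are at least $C_d^{-1}(n+1)^{-2d}$.
\end{thm}

\begin{proof}
Starting from a point, we apply Proposition \ref{prop:wrap} $d$ times with the family \eqref{eq:Y}. In that proposition, the nodes that are new in degree $n$ are the points $(yx,y)$ with $x\in X_k\setminus X_{k-1}$ and $y=y(k,n)$, $0\le k\le n$. This gives the stated formula by induction. By Theorem \ref{thm:muntz}, each step adds $c_0+1$ to the exponent. Finally, the barycentric coordinates are $t_1$ and $t_{j+1}-t_j=(1-y(m_{j-1},m_j))\,t_{j+1}$, $1\le j\le d$, where $t_{d+1}=1$. They are bounded below by the second assertion of Theorem \ref{thm:muntz}.
\end{proof}

\subsection{The ball and the sphere}
We now describe points of $\triangle^d$ by their barycentric coordinates $\mu=(\mu_0,\ldots,\mu_d)$. Let $\Omega$ be either $\BB^d\subset\RR^d$, with coordinates indexed by $J=\{1,\ldots,d\}$, or $\SS^d\subset\RR^{d+1}$, with coordinates indexed by $J=\{0,\ldots,d\}$. In both cases the relations $\mu_i=x_i^2$, $i\in J$, map $\Omega$ onto $\triangle^d$. For $e\subset J$, let $x_e(\mu)\in\Omega$ have the coordinates $-\sqrt{\mu_i}$ for $i\in e$ and $\sqrt{\mu_i}$ for $i\in J\setminus e$.

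\begin{thm}\label{thm:ball}
Let $\Omega=\BB^d$ or $\Omega=\SS^d$, and let $X_k$ be as in Theorem \ref{thm:simplex}. Then
$$
  X_n^\Omega=\{x_e(\mu):\ e\subset J,\ \mu\in X_k,\ 2k+|e|\le n\}
$$
is a nested system on $\Omega$, and $\Lambda_n\le C_d(n+1)^{c_d}$ with constants that depend only on $d$.
\end{thm}

\begin{proof}
The sets clearly increase with $n$. Let $k_e=\lfloor(n-|e|)/2\rfloor$. Separating parities, we write each $P\in\Pi_n(\Omega)$ uniquely as
$$
  P(x)=\sum_{e\subset J,\ |e|\le n}P_e(\mu)\prod_{i\in e}x_i,\qquad P_e\in\Pi_{k_e}(\triangle^d).
$$
The nodes of the simplex are interior points, so the points $x_e(\mu)$ are distinct and $\#X_n^\Omega=\sum_e\#X_{k_e}=\dim\Pi_n(\Omega)$. It therefore suffices to show that $|P|\le1$ on $X_n^\Omega$ implies $|P|\le C_d(n+1)^{c_d}$ on $\Omega$.

For $\mu\in X_{k_e}$, all points $x_f(\mu)$ with $f\subset e$ are nodes, and
$$
  2^{-|e|}\sum_{f\subset e}(-1)^{|f|}P(x_f(\mu))=\sum_{e'\supset e}P_{e'}(\mu)\prod_{i\in e'}\sqrt{\mu_i}.
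$$
The left-hand side is bounded by $1$. We solve for $P_e(\mu)$ and use both assertions of Theorem \ref{thm:simplex}. In the uniform norm on $\triangle^d$, this gives
$$
  \|P_e\|\le C_d\,(n+1)^{(c_0+1)d+d|e|}\Big(1+\sum_{e'\supsetneq e}\|P_{e'}\|\Big).
$$
Descending induction on $|e|$ takes at most $d+2$ steps and bounds every $P_e$, and hence $P$, by a power of $n+1$.
\end{proof}

\begin{cor}\label{cor:all}
Every set obtained from simplices, balls and spheres by finitely many cones, Cartesian products and affine isomorphisms carries an explicit nested system whose Lebesgue constants are bounded by a power of the degree.
\end{cor}

This follows from Proposition \ref{prop:wrap}, Remark \ref{rem:product} and Theorems \ref{thm:muntz}, \ref{thm:simplex} and \ref{thm:ball}. It covers prisms, pyramids, cylinders, solid cones and conic surfaces. It also covers the domains $\BB^{d_1}\rtimes\triangle^{d_2}$ of \cite{X}, which are iterated cones over a ball. By the Lebesgue inequality and Jackson's theorem, on each of these sets the interpolants converge uniformly for every function that is $C^r$ in a neighborhood of the set, once $r$ exceeds the exponent in the bound.

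\end{document}
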